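\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thmref}{Theorem}
\renewcommand{\thethmref}{\Alph{thmref}}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Sig}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the uniform ergodic theorem\\
for Vapnik--Chervonenkis classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adams and Nobel proved that a countable family of measurable sets with
finite VC dimension obeys the uniform strong law of large numbers along
every stationary ergodic process. We give a short elementary proof, valid
on any measurable space, that rests on choosing a decreasing sequence of
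brackets of nearly minimal width. It needs no weak compactness,
approximating partitions or dual VC dimension, and the only result it
quotes is Birkhoff's ergodic theorem. The same argument gives the
corresponding laws for VC-major and VC-graph classes of functions.
\end{abstract}

\section{Introduction}

The ergodic theorem allows the probability of a fixed event to be
recovered from a single long sample path. In statistics and machine
learning the event of interest is often chosen after the data are seen,
and one then needs convergence to hold uniformly over a family of events.
For independent samples, finite Vapnik--Chervonenkis (VC) dimension is the
classical sufficient condition. Adams and Nobel \cite{AN10} discovered
that it remains sufficient for all stationary ergodic samples. The purpose
of this paper is to give a simple proof of their theorem.

Let $\bX=X_1,X_2,\ldots$ be a stationary ergodic process with values in a
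measurable space $(\X,\Sig)$, and let $\mu$ be the distribution of $X_1$.
We use the process only through the following fact (see, for example,
Chapter~6 of \cite{Bre92}).

\begin{thmref}[Birkhoff]\label{Birkhoff}
If $f:\X\to\mathbb R$ is $\mu$-integrable, then
$m^{-1}\sum_{i=1}^m f(X_i)\to\int f\,d\mu$ with probability one.
\end{thmref}

Write $\mu_m(C)=m^{-1}\sum_{i=1}^m I(X_i\in C)$ for the relative frequency
of a set $C\in\Sig$. The discrepancy of a nonempty family
$\C\subseteq\Sig$ is
\[
\Gamma_m(\C:\bX)=\sup_{C\in\C}|\mu_m(C)-\mu(C)| .
\]

\begin{Definition}
The family $\C$ \emph{shatters} a finite set $D\subseteq\X$ if every
subset of $D$ has the form $C\cap D$ with $C\in\C$. The \emph{VC
dimension} $\dim(\C)$ is the supremum of the cardinalities of the sets
shattered by $\C$.
\end{Definition}

\subsection{Principal result}

The following is Theorem~1 of \cite{AN10}. There $\X$ is a complete
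separable metric space with its Borel sets, an assumption that was removed
in \cite{AN12} and is not needed here.

\begin{theorem}[Adams and Nobel]\label{Main}
Let $\C\subseteq\Sig$ be countable, with $\dim(\C)<\infty$. For every
stationary ergodic process $\bX$ with values in $(\X,\Sig)$,
\[
\Gamma_m(\C:\bX)\to0\qquad\text{with probability one as }m\to\infty .
\]
\end{theorem}

\subsection{Uncountable families of sets}

Some countability assumption is necessary. As observed in \cite{AN10}, the
orbits of an irrational rotation form a family of VC dimension one whose
discrepancy along the rotation is always one. Apart from making $\Gamma_m$
measurable, countability enters our proof once, when a union of null sets
is discarded in Lemma~\ref{Unsplit}. Theorem~\ref{Main} extends as usual to
a family $\C$ whose indicators are pointwise limits of sequences from a
countable subfamily $\C_0$, since dominated convergence then gives
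$\Gamma_m(\C:\bX)=\Gamma_m(\C_0:\bX)$.

\subsection{Families of functions}

Let $\F$ be a family of measurable functions $f:\X\to\mathbb R$. In the
terminology of \cite{AN10}, $\F$ is \emph{VC-major} if the families
$\{\{f\le t\}:f\in\F\}$, $t\in\mathbb R$, have bounded VC dimension. It is
\emph{VC-graph} if the sets
\[
G_f=\{(x,s):0\le s\le f(x)\text{ or }f(x)\le s\le0\},\qquad f\in\F,
\]
form a family of finite VC dimension. Our argument also gives the two
corollaries of \cite{AN10}, in the following form from \cite{AN12}.

\begin{prop}\label{Functions}
Let $\bX$ be stationary and ergodic with marginal distribution $\mu$. Let
$\F$ be a countable VC-major or VC-graph class, and suppose that there is
a $\mu$-integrable $F:\X\to[0,\infty)$ with $|f|\le F$ for all $f\in\F$.
Then
\[
\sup_{f\in\F}\Bigl|\frac1m\sum_{i=1}^m f(X_i)-\int f\,d\mu\Bigr|\to0
\qquad\text{with probability one.}
\]
\end{prop}

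\subsection{Related work}

Vapnik and Chervonenkis \cite{VC71} proved Theorem~\ref{Main} for i.i.d.\
processes, and Nobel and Dembo \cite{ND93} extended it to $\beta$-mixing
processes. The proof of the general case in \cite{AN10} reduces the problem
to finite unions of intervals, builds a sequence of splitting sets from
weak limits of measures, and uses their density points to find arbitrarily
many Boolean independent members of $\C$.

In \cite{AN12}, Adams and Nobel shortened this argument by taking repeated
weak limits in $L^2$. They showed that a VC class is uniformly approximated
by finite partitions, and deduced that a countable VC class has finite
bracketing numbers, which is Proposition~\ref{Brackets} below.
Theorem~\ref{Main} then follows by the classical argument of Blum
\cite{Blu55} and DeHardt \cite{DeH71}. We too proceed through bracketing.

The simplest earlier proof known to us, and the closest to ours, is in
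Section~2 of van Handel \cite{vH13}. It draws on ideas of Bourgain, Fremlin
and Talagrand \cite{BFT78} and applies to more general classes. For a VC
class it obtains finite bracketing numbers in four steps.
\begin{enumerate}
\item[(i)] If a bracketing number is infinite, then for each finite
partition some member of $\C$ has a large essential boundary.
\item[(ii)] The indicators of these boundaries form a net, which has a
weakly convergent subnet in $L^2$. The class is \emph{weakly dense} over
the set where the limit is positive: any finitely many subsets of positive
measure are all split by one member of $\C$.
\item[(iii)] Weak density produces a Boolean independent sequence in $\C$.
\item[(iv)] Assouad's duality lemma \cite{Ass83} gives $\dim(\C)=\infty$.
\end{enumerate}
The note \cite{Note12}, of which we have seen only part, treats the
partition theorem abstractly, assuming finite dual VC dimension. Steps (i)
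and (iv) are needed to pass from its theorem to
Proposition~\ref{Brackets}.

Our contribution is the proof of Proposition~\ref{Brackets}, which replaces
the partitions, nets and weak compactness of steps (i) and (ii) by a
decreasing intersection of sets. The device of choosing each term of a
sequence to be nearly minimal is an old one, familiar from the Hahn
decomposition and from the ordering principle of Br\'ezis and Browder
\cite{BB76}; we have not seen it applied to brackets. Lemma~\ref{Unsplit}
says in essence that a VC class is nowhere weakly dense, which is the
content of steps (iii) and (iv). Its proof condenses those steps by
following $k$ shrinking sets, where the duality lemma uses the $2^{2^k}$
cells generated by $2^k$ independent sets.

\subsection{Overview}

Sections~\ref{SecBrackets} and~\ref{SecMain} contain the whole proof of
Theorem~\ref{Main}. Finite VC dimension lets us cover the members of $\C$
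in any bracket of positive width by finitely many strictly narrower
brackets (Lemma~\ref{Unsplit}). Countable additivity prevents this
narrowing from stalling at a positive width (Proposition~\ref{Brackets}).
The ergodic theorem is then applied to the endpoints of finitely many
narrow brackets. Section~\ref{SecFunctions} adapts the argument to
functions.

\section{Covering a VC class by brackets}\label{SecBrackets}

In this section $\mu$ is any probability measure on $(\X,\Sig)$, the family
$\C\subseteq\Sig$ is countable, and $k=\dim(\C)+1$ is finite.

\begin{lem}\label{Unsplit}
Every $A\in\Sig$ with $\mu(A)>0$ has measurable subsets $B_1,\ldots,B_k$ of
positive measure such that each $C\in\C$ contains some $B_i$ or is disjoint
from some $B_i$.
\end{lem}

\begin{proof}
Say that $C$ \emph{splits} $B$ if both $B\cap C$ and $B\setminus C$ have
positive measure. Suppose that, for any $k$ subsets of $A$ of positive
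measure, some member of $\C$ splits them all. Start with
$B_1=\cdots=B_k=A$. For each $V\subseteq\{1,\ldots,k\}$ in turn, choose
$C_V\in\C$ splitting all the current sets $B_i$, and replace $B_i$ by
\[
B_i\cap C_V\quad\text{if }i\in V,
\qquad\qquad
B_i\setminus C_V\quad\text{if }i\notin V .
\]
The sets keep positive measure, so after the last step we may pick
$x_i\in B_i$. For every $V$, we have $x_i\in C_V$ exactly when $i\in V$.
Thus $x_1,\ldots,x_k$ are distinct and are shattered by $\C$, which is
impossible.

Hence there are $B_1,\ldots,B_k\subseteq A$ of positive measure such that,
for each $C\in\C$, one of the $2k$ sets $B_i\cap C$, $B_i\setminus C$ is
null. Call this set $N_C$. As $\C$ is countable, $\bigcup_{C\in\C}N_C$ is
null, and removing it from every $B_i$ gives the required sets.
\end{proof}

\begin{Definition}
For measurable sets $L\subseteq U$, the \emph{bracket} $K=[L,U]$ is the
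family $\{C\in\Sig:L\subseteq C\subseteq U\}$. Its \emph{width} is
$w(K)=\mu(U\setminus L)$.
\end{Definition}

\begin{prop}\label{Brackets}
For every $\eps>0$, the family $\C$ is covered by finitely many brackets of
width at most $\eps$.
\end{prop}

\begin{proof}
Call a bracket $K$ \emph{bad} if $\C\cap K$ cannot be covered by finitely
many brackets of width at most $\eps$. Since a bracket covers itself, every
bad bracket has width greater than $\eps$.

Suppose that $K_0=[\varnothing,\X]$ is bad. For $n=1,2,\ldots$ choose a bad
bracket $K_n=[L_n,U_n]\subseteq K_{n-1}$ such that
\begin{equation}\label{Minimal}
w(K_n)-\frac1n<\inf\{w(K):K\subseteq K_{n-1}\text{ is a bad bracket}\}.
\end{equation}
The sets $U_n\setminus L_n$ decrease and have measure greater than $\eps$,
so their intersection $A$ has $\mu(A)\ge\eps$. Take
$B_1,\ldots,B_k\subseteq A$ from Lemma~\ref{Unsplit}, and fix $n$ with
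$1/n\le\min_i\mu(B_i)$. By the lemma, each member of $\C\cap K_n$ lies in
one of the $2k$ brackets
\[
[L_n\cup B_i,\,U_n],\qquad[L_n,\,U_n\setminus B_i],\qquad i=1,\ldots,k .
\]
As $B_i\subseteq U_n\setminus L_n$, these brackets are contained in
$K_n\subseteq K_{n-1}$ and have widths
$w(K_n)-\mu(B_i)\le w(K_n)-1/n$. By \eqref{Minimal}, none of them is bad.
Combining their $2k$ finite covers shows that $K_n$ is not bad, a
contradiction.
\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{SecMain}

What remains is the Blum--DeHardt argument. Fix $\eps>0$ and apply
Proposition~\ref{Brackets} to the distribution $\mu$ of $X_1$. Let
$\mathcal E$ be the finite family of all endpoints $L,U$ of the resulting
brackets. If $C$ lies in one of these brackets $[L,U]$, then
\[
\mu_m(L)-\mu(L)-\eps\ \le\ \mu_m(C)-\mu(C)\ \le\ \mu_m(U)-\mu(U)+\eps .
\]
Consequently
\[
\Gamma_m(\C:\bX)\le\eps+\max_{E\in\mathcal E}|\mu_m(E)-\mu(E)| .
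\]
By Theorem~\ref{Birkhoff} the maximum tends to zero with probability one.
Letting $\eps$ run through $1,1/2,1/3,\ldots$ proves the theorem.\qed

\section{Proof of Proposition~\ref{Functions}}\label{SecFunctions}

Let $t\ne0$. If $\F$ is VC-major, the sets $\{f\le t\}$ form a family of
finite VC dimension. If $\F$ is VC-graph, so do the sections
$\{x:(x,t)\in G_f\}$, which equal $\{f\ge t\}$ for $t>0$ and $\{f\le t\}$
for $t<0$. In either case, by Lemma~\ref{Unsplit}, every set $A$ of
positive measure has subsets $B_1,\ldots,B_k$ of positive measure such that
\begin{equation}\label{Level}
\text{each $f\in\F$ satisfies $f\ge t$ on some $B_i$ or $f\le t$ on some
$B_i$.}
\end{equation}

Now repeat the proof of Proposition~\ref{Brackets} with brackets of
measurable functions $[g,h]=\{f:g\le f\le h\}$, where $g\le h$ are
integrable and the width is $\int(h-g)\,d\mu$. If $K_0=[-F,F]$ is bad,
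choose bad brackets $K_n=[g_n,h_n]\subseteq K_{n-1}$ satisfying
\eqref{Minimal}. Then $g_n\uparrow g$ and $h_n\downarrow h$ pointwise for
some $g\le h$, and $\int(h-g)\,d\mu\ge\eps$ by dominated convergence. Hence
$A=\{g<t<h\}$ has positive measure for some rational $t\ne0$. Take
$B_1,\ldots,B_k\subseteq A$ satisfying \eqref{Level}, and fix $n$ with
\[
\frac1n\le\min_i\int_{B_i}\min\{t-g,\,h-t\}\,d\mu .
\]
Raising $g_n$ to $t$ on one set $B_i$, or lowering $h_n$ to $t$ on one set
$B_i$, gives a bracket inside $K_n$ of width at most $w(K_n)-1/n$. None of
these $2k$ brackets is bad, by \eqref{Minimal}, and they cover
$\F\cap K_n$, by \eqref{Level}. This contradicts the badness of $K_n$.

Thus, for every $\eps>0$, the class $\F$ is covered by finitely many
brackets of width at most $\eps$. The argument of Section~\ref{SecMain},
with integrals in place of measures, completes the proof.\qed

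\begin{thebibliography}{99}

\bibitem{AN10}
\textsc{Adams, T. M.} and \textsc{Nobel, A. B.} (2010).
Uniform convergence of Vapnik--Chervonenkis classes under ergodic sampling.
\textit{Ann. Probab.} \textbf{38} 1345--1367.

\bibitem{AN12}
\textsc{Adams, T. M.} and \textsc{Nobel, A. B.} (2012).
Uniform approximation of Vapnik--Chervonenkis classes.
\textit{Bernoulli} \textbf{18} 1310--1319. arXiv:1010.4515.

\bibitem{Ass83}
\textsc{Assouad, P.} (1983).
Densit\'e et dimension.
\textit{Ann. Inst. Fourier} \textbf{33}(3) 233--282.

\bibitem{Blu55}
\textsc{Blum, J. R.} (1955).
On the convergence of empiric distribution functions.
\textit{Ann. Math. Statist.} \textbf{26} 527--529.

\bibitem{BFT78}
\textsc{Bourgain, J.}, \textsc{Fremlin, D. H.} and \textsc{Talagrand, M.}
(1978). Pointwise compact sets of Baire-measurable functions.
\textit{Amer. J. Math.} \textbf{100} 845--886.

\bibitem{Bre92}
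\textsc{Breiman, L.} (1992).
\textit{Probability}. SIAM, Philadelphia.

\bibitem{BB76}
\textsc{Br\'ezis, H.} and \textsc{Browder, F. E.} (1976).
A general principle on ordered sets in nonlinear functional analysis.
\textit{Adv. Math.} \textbf{21} 355--364.

\bibitem{DeH71}
\textsc{DeHardt, J.} (1971).
Generalizations of the Glivenko--Cantelli theorem.
\textit{Ann. Math. Statist.} \textbf{42} 2050--2055.

\bibitem{ND93}
\textsc{Nobel, A. B.} and \textsc{Dembo, A.} (1993).
A note on uniform laws of averages for dependent processes.
\textit{Statist. Probab. Lett.} \textbf{17} 169--172.

\bibitem{Note12}
\textit{On a new property of VC classes} (2012).
Preprint, arXiv:1211.4320.

\bibitem{vH13}
\textsc{van Handel, R.} (2013).
The universal Glivenko--Cantelli property.
\textit{Probab. Theory Related Fields} \textbf{155} 911--934.
arXiv:1009.4434.

\bibitem{VC71}
\textsc{Vapnik, V. N.} and \textsc{Chervonenkis, A. Ya.} (1971).
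On the uniform convergence of relative frequencies of events to their
probabilities.
\textit{Theory Probab. Appl.} \textbf{16} 264--280.

\end{thebibliography}

\end{document}
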